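\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}

\title{Token Swapping on Spiders: A Short Hardness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In weighted coloured token swapping, each vertex of a graph holds a coloured token, and tokens are exchanged across edges until each sits on a vertex of its own colour. An exchange costs the sum of the two tokens' weights, and the total is to be minimized. Biniaz et al.\ proved that this problem is NP-complete on spiders (subdivided stars) and polynomial on paths and stars. We give simpler proofs.
\begin{enumerate}
\item Hardness follows from a one-page reduction from directed feedback vertex set. It needs no repeated colours, only two weights, and legs of at most three vertices.
\item The optimum on a star follows from one charging argument that handles colours and weights together.
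\end{enumerate}
We also shorten the calculations behind their results on happy leaves and approximation factors.
\end{abstract}

\section{Introduction}

To sort a list by exchanging neighbours, one must exchange every pair that is out of order, and nothing more. If the entries lie on a tree instead of a path, then one entry can step aside to let others pass, and choosing which entries step aside turns out to be hard.

In the \emph{token swapping} problem, every vertex of a graph holds one token, and the tokens have distinct destinations. A \emph{swap} exchanges the tokens at the two ends of an edge, and we want to deliver all tokens with as few swaps as possible. In the \emph{weighted coloured} version, each colour belongs to equally many tokens and vertices, and a token may finish on any vertex of its colour. Each colour has a weight, which its tokens inherit. A swap costs the sum of the weights of its two tokens, and we want a cheapest solution.

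\subsection{Our results}

Our subject is the complexity classification of Biniaz et al.~\cite{biniaz}: weighted coloured token swapping is NP-complete on spiders, but solvable in polynomial time on paths and stars.

The main contribution is the hardness proof in Section~\ref{sec:hard}. It rests on one observation. A heavy token that walks from the entrance of one leg to the entrance of another opens the first leg at the same moment that it closes the second. Light tokens travelling between legs therefore impose precedence constraints on heavy ones, and breaking the cycles among these constraints is the feedback vertex set problem. The resulting theorem is stronger than the original, since it uses neither repeated colours nor long legs.

Section~\ref{sec:easy} proves the positive side. For stars we bound the cost of an arbitrary coloured solution directly. This replaces the three-stage analysis in~\cite{biniaz}, which treats weights, then colours, and then their combination. Section~\ref{sec:approx} rederives the remaining results announced in the abstract of~\cite{biniaz}. There the instances are theirs and only the calculations are shorter.

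\subsection{Preliminaries}

A \emph{spider} is a tree consisting of a \emph{center} $r$ and disjoint paths, the \emph{legs}, each joined to $r$ at one end. That end is the \emph{entrance} of the leg, and the other end is its \emph{tip}. In a \emph{star} every leg is a single vertex.

A swap makes one \emph{move} of each of its two tokens. Thus the cost of a solution is the sum, over all tokens, of weight times number of moves. To \emph{home} a token is to swap it along the path to its destination. Suppose we home tokens one destination leg at a time, filling each leg from tip to entrance. Then no homed token moves again, because each destination is a leaf of the subtree that remains to be filled. On $N$ vertices this solves the instance with at most $N(N-1)$ swaps.

Weights are positive integers. For membership in NP, and only there, we take them to be written in unary. The encoding is not specified in~\cite{biniaz}, but the membership argument there also needs such a convention: it bounds the length of a shortest solution, which need not be a cheapest one. Aichholzer et al.~\cite{aichholzer} likewise note that membership is unclear for unrestricted weights. We do not settle membership for binary weights.

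\section{Background}

\subsection{Hardness of token swapping on trees}

The reduction in~\cite{biniaz} starts from vertex cover. It uses a path with about $2n^7$ vertices and classes of interchangeable tokens, and its analysis balances three separate cost terms. We keep two of its ideas: heavy tokens block the entrances of legs, and spare leaves serve to park them.

Aichholzer et al.~\cite{aichholzer} proved that unweighted token swapping is NP-complete on trees, by an argument of about thirty pages. They also gave a short proof for weights in $\{0,1\}$, which reduces from a permutation generation problem and forces the tokens of weight $1$ onto shortest paths. Its trees have many branch vertices, so it does not cover spiders.

\subsection{Other rearrangement problems}

The link between rearrangement and cyclic precedence constraints is well known. Gupta and Nau~\cite{gupta} traced the hardness of blocks-world planning to such deadlocks. Han et al.~\cite{han} reduced feedback vertex set to tabletop rearrangement, where a cycle is broken by moving an object to a buffer. Our reduction carries this idea over to token swapping. Geft~\cite{geft} recently proved hardness on spiders for pebble motion, a different model in which pebbles move only to empty vertices.

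\subsection{Stars}

The colour multigraph and Euler tours of Section~\ref{sec:easy} come from the unweighted algorithm of Bonnet et al.~\cite{bonnet}. The weighted strategies and the formula for the optimum are due to Biniaz et al.~\cite{biniaz}. The new part is the proof of the lower bound.

\subsection{Happy leaves and approximation}
\label{sec:algs}

A leaf is \emph{happy} if it starts with a correct token. Vaughan~\cite{vaughan} conjectured that in a tree there is always a shortest solution that leaves the happy leaves alone. Biniaz et al.\ refuted this on ten vertices. They also showed that the factor $2$ is tight for the following two 2-approximation algorithms on trees.

The \emph{Happy Swap algorithm}~\cite{akers,miltzow} repeatedly performs a swap in which one token approaches its destination, while the other either approaches its destination or is pushed off it.

The \emph{Cycle algorithm}~\cite{yamanaka} treats the cycles $(t_1\cdots t_p)$ of the permutation in turn, where $t_{i+1}$ occupies the destination of $t_i$. For $i=1,\dots,p-1$ it moves $t_i$ towards $t_{i+1}$ until they are adjacent, and then it homes $t_p$. This solves the cycle and restores all other tokens.

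The factor $2$ lower bound was extended to a large class of algorithms in~\cite{aichholzer}, and Wein and Zhang~\cite{wein} gave a simple proof of that extension.

\section{Weighted Token Swapping on Spiders is NP-complete}
\label{sec:hard}

We reduce from \emph{directed feedback vertex set}: given a digraph $G$ with $n$ vertices and an integer $q\le n$, is there a set $S$ of at most $q$ vertices such that $G-S$ is acyclic? This problem is NP-complete~\cite{karp}, even when all in-degrees and out-degrees are at most two~\cite[GT7]{garey}.

\begin{theorem}
\label{thm:hard}
Weighted coloured token swapping on spiders is NP-complete. It is NP-hard even if all colours are distinct, there are only two weights, and every leg has at most three vertices.
\end{theorem}

\begin{proof}
On $N$ vertices, homing gives a solution of cost at most $2N^2w_{\max}$, where $w_{\max}$ is the largest weight. Every swap costs at least $2$, so a cheapest solution has at most $N^2w_{\max}$ swaps and serves as a certificate. Hence the problem is in NP.

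Given $(G,q)$, build a spider with $q$ one-vertex legs, called \emph{parking leaves}, and two legs for each vertex $v$ of $G$:
\begin{itemize}
\item a leg $A_v$ with entrance $a_v$ and $\mathrm{outdeg}(v)$ further vertices;
\item a leg $B_v$ with entrance $b_v$ and $\mathrm{indeg}(v)$ further vertices.
\end{itemize}
Let $N$ be the number of vertices of the spider, and let $W=N^2$. The tokens have distinct colours, so each has one destination.
\begin{itemize}
\item For each vertex $v$, a \emph{guard} $g_v$ of weight $W$ must go from $a_v$ to $b_v$.
\item For each arc $(u,v)$, a token $t_{uv}$ of weight $1$ must go from a vertex of $A_u-a_u$ to a vertex of $B_v-b_v$. Each of these vertices is used for exactly one arc.
\item The other tokens have weight $1$ and are assigned the other destinations arbitrarily.
\end{itemize}
We show that $G$ has a feedback vertex set of size at most $q$ if and only if there is a solution of cost less than $2W(n+q+1)$.

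\paragraph{From a feedback vertex set to a swap sequence.}
Let $G-S$ be acyclic, with $|S|\le q$. List the vertices of $G-S$ in topological order, followed by those of $S$. For every arc $(u,v)$, either $u\in S$ or $u$ precedes $v$. Proceed as follows.
\begin{enumerate}
\item For each $v\in S$, move $g_v$ through $r$ to a parking leaf of its own.
\item For each $v$ in the listed order, fill $B_v$ from tip to entrance by homing its tokens.
\item Fill the remaining legs in the same way.
\end{enumerate}
This is a solution with at most $2q+N(N-1)<W$ swaps.

We check by induction that no guard is displaced by the trip of another token. A guard's own trip passes through $r$ to a vertex that holds no guard, and Step 3 avoids the legs $B_v$. So consider the homing of $t_{uv}$. At this point, every guard is at the entrance of a parking leaf, a completed leg $B_z$, or a leg $A_z$ that still holds its initial tokens. In the last case $z\ne u$, because $g_u$ has already been parked or homed. None of these legs contains $t_{uv}$ or its destination, so its path meets no guard.

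Thus $g_v$ makes four moves if $v\in S$ and two otherwise. The tokens of weight $1$ make fewer than $2W$ moves in all. The cost is less than $W(2n+2q)+2W$.

\paragraph{From a swap sequence to a feedback vertex set.}
Take a solution of cost less than $2W(n+q+1)$. Since $a_v$ and $b_v$ are at distance two in a tree, $g_v$ makes a positive even number of moves. Let $S$ be the set of vertices whose guards make at least four. The guards alone cost at least $2W(n+|S|)$, so $|S|\le q$.

For $v\notin S$, the route of $g_v$ is $a_v,r,b_v$. Fix a time $\tau_v$ at which it is on $r$. Up to time $\tau_v$, the guard occupies an end of the edge $a_vr$, so the only swap on that edge is its own first move. Hence no other token leaves $A_v$ up to time $\tau_v$. Symmetrically, no other token enters $B_v$ after time $\tau_v$.

Now let $(u,v)$ be an arc of $G-S$. The token $t_{uv}$ is in $A_u$ at all times up to $\tau_u$, and in $B_v$ at all times from $\tau_v$ on. These legs are disjoint, so $\tau_u<\tau_v$. Therefore $G-S$ is acyclic.
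\end{proof}

With weights $1$ and $0$ in place of $W$ and $1$, and with budget $2(n+q)$, the same proof shows that the $\{0,1\}$-weighted problem of~\cite{aichholzer} is NP-hard on these spiders.

\section{Weighted Coloured Token Swapping on Paths and Stars}
\label{sec:easy}

\subsection{Paths}

We recall the argument from~\cite{biniaz}. A swap of two tokens of equal colour can be omitted, so we may assume that the tokens of each colour keep their order. This determines all destinations. Every pair that is out of order must then be swapped, and bubble sort swaps exactly these pairs, once each. So bubble sort is optimal for all weights.

\subsection{Stars}

\paragraph{Notation.}
Let $s(v)$ be the colour of the initial token on $v$, and let $f(v)$ be the colour of $v$. Form a directed multigraph with an arc $f(v)\to s(v)$, labelled $v$, whenever $v$ is the center or an unhappy leaf. Its nodes are the colours that occur on these arcs, and we call them \emph{active}. Each colour has as many tokens as vertices, so in-degrees equal out-degrees and every component has an Euler tour. Let $C_0$ be the component with the arc labelled $r$, and let $C_1,\dots,C_\ell$ be the others.

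Let $x$, $a$ and $h$ be the least weight of a colour in $C_0$, of an active colour, and of any colour, respectively. Thus $h\le a\le x$. Writing $w$ for weight, put
\[
D=\sum_{\text{unhappy leaves }v}\bigl(w(s(v))+w(f(v))\bigr).
\]

Each swap \emph{uses} one leaf: it \emph{inserts} a token there and \emph{extracts} another. Call a swap \emph{extra} unless it is the first use of an unhappy leaf. If a leaf holds the colours $c_0,\dots,c_p$ in succession, with $p\ge1$, then its uses cost $w(c_0)+w(c_p)+2\sum_{0<j<p}w(c_j)$. At a happy leaf $c_p=c_0$. Summing over the leaves, we see that every solution costs $D+2E$, where $E$ is the sum of the weights extracted by its extra swaps.

\paragraph{Algorithm.}
To solve $C_0$, take an Euler tour with labels $r,v_1,\dots,v_p$ and use the leaves $v_1,\dots,v_p$ in order. Each receives the correct colour, as does $r$, and no swap is extra.

To solve another component, take an Euler tour with labels $v_1,\dots,v_p$ and use $v_1,\dots,v_p,v_1$. The token that was on the center, which we call the \emph{key}, can have any colour. The last swap returns it to the center and is the only extra swap. So this routine can be inserted at any point of another one.

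In both routines, every colour of the component visits the center. The algorithm solves $C_0$. If $\ell\ge1$, it pauses when a token of weight $x$ is on the center and runs the cheaper applicable strategy below.

\begin{description}
\item[Strategy 1.] If $a=x$, this token is the key for all of $C_1,\dots,C_\ell$. Otherwise it is the key for a component that has a colour of weight $a$, and when that colour reaches the center it serves as the key for the other $\ell-1$ components. In both cases $E=x+(\ell-1)a$.
\item[Strategy 2.] This applies if $h<a$, in which case a token of weight $h$ lies on a happy leaf. Swap it to the center, make it the key for all of $C_1,\dots,C_\ell$, and swap it back. Then $E=x+(\ell+1)h$.
\end{description}

\begin{theorem}
This polynomial-time algorithm finds a cheapest solution, and its cost is
\[
D+2x+2\min\{(\ell-1)a,\ (\ell+1)h\}.
\]
\end{theorem}

\begin{proof}
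If $\ell=0$, then $a=x$ and the formula gives $D$, which is attained and is a lower bound. Let $\ell\ge1$. The algorithm attains the formula, since the first term gives the minimum whenever Strategy 2 does not apply. It remains to bound $E$ for an arbitrary solution.

Divide the colours into \emph{classes}: the components $C_0,\dots,C_\ell$, and a singleton for each inactive colour. For every vertex $v$, the colours $s(v)$ and $f(v)$ are in the same class.

Let $C\neq C_0$ be a class that visits the center, and consider the swap that first brings it there. The extracted token has never moved before. So this is the first use of a leaf $v_C$ with $s(v_C),f(v_C)\in C$. The inserted token is not in $C$, so $v_C$ must be used a second time. That swap is extra, and it extracts the token just inserted. Different classes give different leaves $v_C$. We draw three conclusions.
\begin{enumerate}
\item Each of $C_1,\dots,C_\ell$ visits the center, because its unhappy leaves must be used. This gives $\ell$ extra swaps.
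\item If an inactive colour visits the center, then its leaf $v_C$ is happy, so both uses are extra. This gives two more.
\item For the first class other than $C_0$ to visit the center, the inserted token is in $C_0$. So some extra swap extracts weight at least $x$.
\end{enumerate}
If only active colours visit the center, then $E\ge x+(\ell-1)a$ by 1 and 3. Otherwise $E\ge x+(\ell+1)h$ by all three.
\end{proof}

\section{Happy Leaves and Lower Bounds on Approximation}
\label{sec:approx}

In this section all colours are distinct and we count swaps. Following~\cite{biniaz}, let $T_{k,b}$ be the spider with $k$ happy leaves and $b\ge2$ further legs $P_1,\dots,P_b$ of $k$ vertices each. The token on $r$ is home. The token at depth $j$ in $P_i$ must go to depth $j$ in $P_{i+1}$, with indices modulo $b$.

\begin{theorem}[\cite{biniaz}]
Vaughan's conjecture is false, and an algorithm that never moves a token on a happy leaf has approximation factor at least $4/3$. The Happy Swap and Cycle algorithms have no approximation factor below $2$.
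\end{theorem}

\begin{proof}
Call the star formed by $r$ and the happy leaves the \emph{hub}. Any $k$ tokens in the hub can be loaded into a leg $P_i$ in any order: for $j=k,\dots,1$, bring the token intended for depth $j$ to $r$ and push it down to that depth. This takes at most $k(k+3)/2$ swaps and leaves the former contents of $P_i$ in the hub.

Load $P_1$ with the tokens from the happy leaves. Then load $P_2,\dots,P_b,P_1$ in turn with their final tokens, and finally sort the hub in at most $2k$ swaps. So for fixed $b$, the optimum is at most $(b+1)k^2/2+O(k)$.

\paragraph{Fixing happy leaves.}
Take $b=2$. Without the happy leaves we must reverse a path of $2k+1$ vertices, which needs $2k^2+k$ swaps. The optimum is at most $3k^2/2+O(k)$, and the first two claims follow as $k\to\infty$.

\paragraph{The Happy Swap algorithm.}
A token follows its path and afterwards stays within distance one of its destination. So the tokens from $P_i$ stay on the path formed by $P_i$, $r$ and $P_{i+1}$. Give that path the coordinates $-k,\dots,k$, in this direction. Summed over all $i$, the coordinates of these tokens must grow by $bk(k+1)$, and a swap adds at most $2$. Any two tokens from the same $P_i$ change order, so they swap with each other, and such a swap adds $0$. Hence there are at least $bk(k+1)/2+b\binom k2=bk^2$ swaps.

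\paragraph{The Cycle algorithm.}
The $b$ tokens at depth $j$ form a cycle. Each in turn travels from depth $j$ in its own leg to depth at least $j-1$ in the next. Hence there are at least $b\sum_{j=1}^k(2j-1)=bk^2$ swaps.

Letting $k\to\infty$, both algorithms have approximation factor at least $2b/(b+1)$, for every $b$.
\end{proof}

\section{Conclusions and Open Questions}

Weighted token swapping is hard on spiders because it contains the problem of breaking cyclic precedence constraints, and legs of three vertices are enough to express these constraints. With legs of one vertex the problem is easy, even with colours. Three questions are left open here.

\begin{enumerate}
\item What is the complexity when every leg has at most two vertices?
\item With weights in binary, does a spider always have a cheapest solution of polynomial length?
\item Is unweighted token swapping NP-hard on spiders? This case was already singled out in~\cite{biniaz}.
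\end{enumerate}

\end{document}
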